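\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{nota}[equation]{Notation}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\aha}{\mathrm{Alg}_\ell}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\coker}{Coker}

\title[Leavitt path algebras in $kk$ by adjoining a sink]{The structure of Leavitt path algebras in bivariant $K$-theory, by adjoining a sink}
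\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Corti\~nas and Montero showed that the Leavitt path algebra of a graph $E$ with finitely many vertices is isomorphic, in bivariant algebraic $K$-theory $kk$, to an explicit sum of algebras of one-vertex graphs. We give a short proof. The main step is to invert in $kk$ the inclusion of the vertex algebra in the Cohn algebra $C(E)$. We add one sink to $E$, obtaining a graph $E^+$, and read off the inverse from a single homomorphism $C(E)\to (C(E^+)\otimes C(E))[t]$. The argument uses no quasi-homomorphisms and no Fock representation, and infinite emitters need no special treatment.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\ell$ be a commutative unital ring, $\aha$ the category of not necessarily unital $\ell$-algebras, and $L(E)\in\aha$ the Leavitt path algebra of a graph $E$. Bivariant algebraic $K$-theory \cite{CT,RC} is the universal functor $j:\aha\to kk$ to a triangulated category which is excisive, homotopy invariant, and stable under matrices indexed by a chosen infinite set $S$. It is called \emph{$E$-stable} when $S=E^0\sqcup E^1\sqcup\N$. With $\Omega$ the inverse suspension, set
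\[
kk_n(A,B)=\hom_{kk}(j(A),\Omega^nj(B)),\qquad KH^1(A)=kk_{-1}(A,\ell).
\]
Write $KH_*$ for Weibel's homotopy $K$-theory, $\sing(E)$ for the set of sinks and infinite emitters of $E$, and $L_n$ for the Leavitt path algebra of $n\ge0$ loops at one vertex. The purpose of this article is to simplify the proof of the following theorem of Corti\~nas and Montero \cite[Theorems 1.3 and 6.10]{CM}.

\begin{thm}\label{thm:main}
Suppose that $KH_0(\ell)\cong\Z$ and $KH_{-1}(\ell)=0$. Let $E$ be a graph with finitely many vertices and any set of edges. Put $\sigma=\#\sing(E)$ and $\rho=\rk KH^1(L(E))$, and let $d_1\mid\dots\mid d_n$ be the invariant factors of the torsion subgroup of $KH_0(L(E))$. Then in $E$-stable $kk$,
\[
j(L(E))\cong j\Bigl(L_0^\sigma\oplus L_1^\rho\oplus\bigoplus_{i=1}^nL_{d_i+1}\Bigr).
\]
\end{thm}

The difficulty lies in showing that the inclusion $\varphi:B\to C$ of the span of the vertices in the Cohn algebra $C=C(E)$ is invertible in $kk$. Once this is known, $j(L(E))$ is seen to be the cone of an integer matrix, which one diagonalizes.

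We invert $\varphi$ as follows. Add to $E$ a sink $o$ and, for each edge $e$, an edge $\hat e$ from the source of $e$ to $o$. The Cohn algebra $C^+$ of the new graph is a split extension of $C$ by a matrix algebra, so $j(R)$ is a natural direct summand of $j(C^+\otimes R)$ for every algebra $R$. The homomorphism
\[
C\to C^+\otimes C,\qquad a\mapsto a\otimes1+o\otimes a,
\]
has the identity as its component in that summand. Rotating $o\otimes e$ into $\hat e\otimes r(e)$ moves it into $C^+\otimes B$ without changing it on $B$. This gives a two-sided inverse of $j(\varphi)$.

The closest earlier argument is the proof of \cite[Theorem 4.2]{CM}. There $C$ is enlarged by idempotents attached to the infinite emitters, the larger algebra is shown to act faithfully on paths, and the inverse is defined by a quasi-homomorphism. Checking that it is an inverse takes one homotopy to untwist a corner embedding, the construction of a quotient of a semidirect product, and a second homotopy in that quotient \cite[Lemmas 4.8, 4.17, 4.19 and 4.21]{CM}. Hermitian, graded and Exel--Pardo versions appear in \cite{Cinv,AC,Cep}. Lescure \cite{Les} treats general Toeplitz rings, using quasi-homomorphisms on the Fock module and a theorem of Burgstaller on corner embeddings.

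Of these steps we keep only the last homotopy. Its idea is due to Cuntz \cite{Cu}, whose proof of Bott periodicity takes place in the tensor square of the Toeplitz algebra, and to Pimsner \cite{Pim}. The polynomials in it are those of \cite[Lemma 4.21]{CM}. Adding sinks to a graph is also a known way to produce extensions \cite{RTW}, and substitutions like $e\mapsto e+\hat e$ occur in the realization of Cohn algebras as Leavitt path algebras \cite[Section 1.5]{AAS}. Our contribution is to place the rotation in $C^+\otimes C$, which makes the other constructions unnecessary. The passage from $C(E)$ to $L(E)$ and the diagonalization follow \cite{CM}; we prove them in full. The results taken from the literature are the properties of $kk$ listed at the start of Section \ref{sec:kk} and the monomial basis of a Cohn algebra.

Section \ref{sec:kk} collects what we need about $kk$. Section \ref{sec:cohn} contains the new argument (Theorem \ref{thm:cohn}). Section \ref{sec:tri} presents $j(L(E))$ as a cone, and Section \ref{sec:struct} deduces Theorem \ref{thm:main}.

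\begin{nota}
Tensor products are over $\ell$. For a set $X$, $M_X$ is the algebra of finitely supported $X\times X$ matrices over $\ell$, with matrix units $\epsilon_{x,y}$. We put $M_XA=M_X\otimes A$ and write $\iota_x:A\to M_XA$ for the corner inclusion $a\mapsto\epsilon_{x,x}\otimes a$. An infinite set $S$ is fixed from now on. Except in Remark \ref{rem:infinite}, graphs have finitely many vertices and at most $\#S$ edges.
\end{nota}

\section{Properties of \texorpdfstring{$kk$}{kk}}\label{sec:kk}

The functor $j:\aha\to kk$ was constructed in \cite{CT} for countable $S$ and in \cite{RC} in general. It has the following properties.
\begin{itemize}
\item \emph{Excision.} An $\ell$-linearly split exact sequence of algebras $0\to A'\to A\to A''\to0$ gives a distinguished triangle $j(A')\to j(A)\to j(A'')\to\Omega^{-1}j(A')$.
\item \emph{Homotopy invariance.} If $H:A\to R[t]$ is a homomorphism, its values $H_0,H_1$ at $t=0,1$ satisfy $j(H_0)=j(H_1)$.
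\item \emph{Stability.} For all $A\in\aha$, the corner inclusions $A\to M_SA$ are invertible in $kk$.
\end{itemize}
In addition, by \cite[Theorem 8.2.1]{CT} and \cite[Theorem 5.2.20]{RC},
\begin{equation}\label{eq:kh}
kk_n(\ell,A)\cong KH_n(A)\qquad(A\in\aha,\ n\in\Z).
\end{equation}

An idempotent $p\in A$ determines a homomorphism $\ell\to A$, whose class we denote by $[p]\in kk_0(\ell,A)$. The next lemma is standard.

\begin{lem}\label{lem:basic}\leavevmode
\begin{enumerate}
\item[i)] If $0\to A'\to A\to A''\to0$ is split by an algebra homomorphism, then the inclusion and the splitting induce an isomorphism $j(A')\oplus j(A'')\cong j(A)$. In particular $j$ preserves finite direct sums, and $j(f+g)=j(f)+j(g)$ for homomorphisms $f,g:A\to R$ whose images annihilate each other.
\item[ii)] If $x\in X$ and $\#X\le\#S$, then $\iota_x:A\to M_XA$ is invertible in $kk$.
\item[iii)] If $a,b\in A$ satisfy $aba=a$ and $bab=b$, then $[ab]=[ba]$.
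\end{enumerate}
\end{lem}

\begin{proof}
i) A distinguished triangle splits when its second map has a section. For the last claim, factor $f+g$ through the diagonal $A\to A\oplus A$.

ii) In $A\to M_XA\to M_SM_XA$, the second map is invertible in $kk$ by stability. So is the composite, because $\#(S\times X)=\#S$.

iii) The automorphism of $M_3A$ exchanging the indices $1$ and $2$ fixes $\iota_3$, so by ii) it is the identity in $kk$. Also by ii), $M_2A\subset M_3A$ is invertible in $kk$. Hence $\iota_1,\iota_2:A\to M_2A$ induce the same isomorphism, for every $A$. The homomorphism
\[
h:M_2\to M_2A,\qquad
\begin{pmatrix}c_{11}&c_{12}\\c_{21}&c_{22}\end{pmatrix}\mapsto
\begin{pmatrix}c_{11}ab&c_{12}a\\c_{21}b&c_{22}ba\end{pmatrix}
\]
now gives $j(\iota_1)[ab]=j(h\iota_1)=j(h\iota_2)=j(\iota_2)[ba]$.
\end{proof}

\section{Cohn algebras and an extra sink}\label{sec:cohn}

Let $E$ be a graph, with source and range maps $s,r:E^1\to E^0$. Its \emph{Cohn algebra} $C(E)$ has generators $v\in E^0$ and $e,e^*$ for $e\in E^1$, and relations
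\begin{gather}
vw=\delta_{v,w}v,\qquad e=s(e)\,e\,r(e),\qquad e^*=r(e)\,e^*s(e),\label{rel:vert}\\
e^*f=\delta_{e,f}\,r(e).\label{rel:ck}
\end{gather}
It has the unit $1=\sum_vv$ and an $\ell$-linear involution $*$ which fixes the vertices and exchanges $e$ with $e^*$. Let $\cP_v$ be the set of finite paths ending at $v$, including $v$ itself, and write $|\alpha|$ for the length of a path. Note that $\#\cP_v\le\#S$. The monomials
\begin{equation}\label{eq:basis}
\alpha\beta^*\qquad(v\in E^0,\ \alpha,\beta\in\cP_v)
\end{equation}
form an $\ell$-basis of $C(E)$. Over a field this is \cite[Proposition 1.5.6]{AAS}. Over $\Z$ they span by the relations and are independent because they are so over $\Q$; the general case follows by extending scalars.

If $v$ emits finitely many edges, put $q_v=v-\sum_{s(e)=v}ee^*$. Thus $q_v=v$ when $v$ is a sink. We shall use the following well-known lemma twice (compare \cite[Section 1.5]{AAS}).

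\begin{lem}\label{lem:ideal}
Let $V$ be a set of vertices, each emitting finitely many edges. Then $\epsilon_{\alpha,\beta}\mapsto\alpha q_v\beta^*$ is an isomorphism from $\bigoplus_{v\in V}M_{\cP_v}$ onto the ideal of $C(E)$ generated by $\{q_v:v\in V\}$.
\end{lem}

\begin{proof}
The element $q_v$ is an idempotent of $vC(E)v$, and $e^*q_v=q_ve=0$ for every edge $e$. Hence $C(E)q_vC(E)$ is spanned by the $\alpha q_v\beta^*$ with $\alpha,\beta\in\cP_v$, and the map is onto. For distinct paths $\beta,\gamma$, the product $\beta^*\gamma$ is $0$, $\mu$ or $\mu^*$, with $\mu$ a path of positive length. Therefore
\[
q_v\beta^*\gamma q_w=\delta_{\beta,\gamma}\,q_v\qquad(\beta\in\cP_v,\ \gamma\in\cP_w),
\]
and the map is multiplicative. By the same identity, the image $x$ of a matrix $(c_{\alpha,\beta})$ satisfies $q_v\alpha^*x\beta q_v=c_{\alpha,\beta}q_v$. The basis element $v$ has coefficient $1$ in $q_v$, so the map is injective.
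\end{proof}

Write $C=C(E)$, and let $B\cong\ell^{E^0}$ be the span of the vertices.

\begin{thm}\label{thm:cohn}
The inclusion $\varphi:B\to C$ is invertible in $kk$.
\end{thm}

\begin{proof}
Form a graph $E^+$ by adding to $E$ one vertex $o$ and, for each $e\in E^1$, one edge $\hat e$ from $s(e)$ to $o$. Put $C^+=C(E^+)$. Setting $o=0$ in the presentation of $C^+$ kills all $\hat e$ and $\hat e^*$ and leaves the presentation of $C$. Since $o$ is a sink, Lemma \ref{lem:ideal} gives an exact sequence
\[
0\to M_{\cP_o}\to C^+\to C\to0
\]
in which $\epsilon_{o,o}\mapsto o$. It is split by the homomorphism $C\to C^+$ sending each generator to itself. We regard $C$ as a subalgebra of $C^+$ in this way; then $oC=Co=0$.

The sequence remains split exact after tensoring with an algebra $R$. By Lemma \ref{lem:basic} i) and ii), the map $a\mapsto o\otimes a$ and the inclusion of $C\otimes R$ induce an isomorphism
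\[
j(R)\oplus j(C\otimes R)\overset{\sim}{\longrightarrow}j(C^+\otimes R),
\]
natural for homomorphisms in $R$. Let $\theta_R:j(C^+\otimes R)\to j(R)$ be the first component of its inverse. It too is natural, and for homomorphisms $f:A\to R$ and $g:A\to C\otimes R$, Lemma \ref{lem:basic} i) gives
\begin{equation}\label{eq:theta}
\theta_R\,j(g+o\otimes f)=j(f).
\end{equation}

Consider the following elements of the $*$-algebra $C^+\otimes C$, for $v\in E^0$ and $e\in E^1$:
\[
p_v=v\otimes1+o\otimes v,\qquad x_e=e\otimes1,\qquad y_e=o\otimes e,\qquad z_e=\hat e\otimes r(e).
\]
The $p_v$ are orthogonal self-adjoint idempotents, and $x_e,y_e,z_e$ lie in $p_{s(e)}(C^+\otimes C)p_{r(e)}$. By \eqref{rel:ck}, and because $e^*o=e^*\hat f=o\hat f=0$, we have
\begin{gather*}
x_e^*x_f=\delta_{e,f}\,r(e)\otimes1,\qquad y_e^*y_f=z_e^*z_f=\delta_{e,f}\,o\otimes r(e),\\
x_e^*y_f=x_e^*z_f=y_e^*z_f=0.
\end{gather*}
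The other three mixed products vanish by taking adjoints. Set
\begin{equation}\label{eq:H}
\begin{aligned}
H(v)&=p_v,\\
H(e)&=x_e+(1-t^2)\,y_e+t\,z_e,\\
H(e^*)&=x_e^*+(1-t^2)\,y_e^*+(2t-t^3)\,z_e^*.
\end{aligned}
\end{equation}
These elements satisfy \eqref{rel:vert}. Since $(1-t^2)^2+t(2t-t^3)=1$, we also have $H(e^*)H(f)=\delta_{e,f}\,p_{r(e)}$, which is \eqref{rel:ck}. Thus \eqref{eq:H} defines a homomorphism $H:C\to(C^+\otimes C)[t]$.

At $t=0$ we get $H_0(a)=a\otimes1+o\otimes a$ for all $a\in C$. At $t=1$ every generator is sent into $C^+\otimes B$, which is a subalgebra of $C^+\otimes C$ because $B$ is spanned by part of the basis \eqref{eq:basis}. Hence $H_1=(\id\otimes\varphi)\psi$ for a homomorphism $\psi:C\to C^+\otimes B$, and $\psi\varphi(b)=b\otimes1+o\otimes b$ for $b\in B$.

Put $\kappa=\theta_B\,j(\psi):j(C)\to j(B)$. By \eqref{eq:theta}, $\kappa\,j(\varphi)=\id_{j(B)}$. By naturality of $\theta$, homotopy invariance and \eqref{eq:theta},
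\[
j(\varphi)\,\kappa=\theta_C\,j(H_1)=\theta_C\,j(H_0)=\id_{j(C)}.\qedhere
\]
\end{proof}

\begin{rem}\label{rem:infinite}
Finiteness of $E^0$ was used only to supply the element $1$ in the second tensor factor. For any graph with at most $\#S$ vertices and edges, replace $B$ and $C$ in that factor by their unitalizations. The split extension $0\to R\to\tilde R\to\ell\to0$ gives a natural retraction $\pi_R:j(\tilde R)\to j(R)$, and the last paragraph of the proof applies with $\pi_R\theta_{\tilde R}$ in place of $\theta_R$. This recovers \cite[Theorem 4.2]{CM} for arbitrary graphs.
\end{rem}

\section{The Leavitt path algebra as a cone}\label{sec:tri}

Let $\reg(E)=E^0\setminus\sing(E)$ be the set of vertices emitting a finite, positive number of edges. By definition $L(E)=C/\cK$, where $\cK$ is the ideal generated by the $q_v$ with $v\in\reg(E)$. Let $A_E$ be the $\reg(E)\times E^0$ matrix whose $(v,w)$ entry counts the edges from $v$ to $w$, and let $I$ be the $E^0\times\reg(E)$ matrix $(\delta_{w,v})$. Since $kk$ is additive, integer matrices define maps between finite powers of $j(\ell)$.

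\begin{prop}\label{prop:tri}
There is a distinguished triangle
\begin{equation}\label{eq:tri}
j(\ell)^{\reg(E)}\xrightarrow{\ I-A_E^t\ }j(\ell)^{E^0}\longrightarrow j(L(E))\longrightarrow\Omega^{-1}j(\ell)^{\reg(E)}.
\end{equation}
\end{prop}

\begin{proof}
We first check that $\cK$ has an $\ell$-linear complement in $C$, as in \cite[Proposition 1.5.11]{AAS}. For each $v\in\reg(E)$ choose an edge $e_v$ with source $v$. Let $W$ be the span of the monomials \eqref{eq:basis} which are not of the form $\alpha e_v(\beta e_v)^*$. Then
\[
\alpha q_v\beta^*\equiv\alpha\beta^*-\alpha e_v(\beta e_v)^*\pmod W\qquad(v\in\reg(E),\ \alpha,\beta\in\cP_v).
\]
Induction on length shows that every monomial lies in $\cK+W$. Given a nonzero element $x=\sum c_{\alpha,\beta}\,\alpha q_v\beta^*$ of $\cK$, choose $c_{\alpha,\beta}\ne0$ with $|\alpha|$ maximal. The coefficient of $\alpha e_v(\beta e_v)^*$ in $x$ is $-c_{\alpha,\beta}$, so $x\notin W$. Thus $C=\cK\oplus W$, and by excision $j(L(E))$ is a cone of $j(\cK)\to j(C)$.

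By Lemmas \ref{lem:ideal} and \ref{lem:basic}, the classes $[q_v]$ give an isomorphism $j(\ell)^{\reg(E)}\cong j(\cK)$. By Theorem \ref{thm:cohn}, the classes $[v]$ give an isomorphism $j(\ell)^{E^0}\cong j(C)$. A regular vertex $v$ is the sum of the orthogonal idempotents $q_v$ and $ee^*$, $s(e)=v$. Hence Lemma \ref{lem:basic} i) and iii) yield, in $kk_0(\ell,C)$,
\[
[q_v]=[v]-\sum_{s(e)=v}[ee^*]=[v]-\sum_{s(e)=v}[r(e)].
\]
So the two isomorphisms identify $j(\cK)\to j(C)$ with $I-A_E^t$.
\end{proof}

\section{Proof of the structure theorem}\label{sec:struct}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $S=E^0\sqcup E^1\sqcup\N$ and put $m=\#\reg(E)$. The matrix $I-A_E^t$ has $m+\sigma$ rows and $m$ columns. Its Smith normal form consists of a diagonal block with nonnegative entries $c_1\mid\dots\mid c_m$, followed by $\sigma$ zero rows. Invertible integer matrices act as automorphisms in $kk$. Hence the first map of \eqref{eq:tri} is isomorphic to the direct sum of $0\to j(\ell)^\sigma$ and the maps $c_i:j(\ell)\to j(\ell)$.

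For $c\ge0$, Proposition \ref{prop:tri} applied to $c+1$ loops at one vertex shows that $j(L_{c+1})$ is a cone of $-c$, and therefore of $c$. Cones are unique up to isomorphism and commute with finite direct sums. As $L_0=\ell$, we obtain
\begin{equation}\label{eq:smith}
j(L(E))\cong j(L_0)^\sigma\oplus\bigoplus_{i=1}^mj(L_{c_i+1}).
\end{equation}
The summands with $c_i=1$ are cones of isomorphisms, so they vanish.

The hypotheses on $\ell$ serve only to identify the remaining $c_i$. Apply $\hom_{kk}(j(\ell),-)$ and $\hom_{kk}(-,\Omega^{-1}j(\ell))$ to \eqref{eq:tri}. By \eqref{eq:kh}, $kk_0(\ell,\ell)\cong\Z$ and $kk_{-1}(\ell,\ell)=0$, so the long exact sequences give
\begin{align*}
KH_0(L(E))&\cong\coker(I-A_E^t)\cong\Z^\sigma\oplus\bigoplus_{i=1}^m\Z/c_i\Z,\\
KH^1(L(E))&\cong\coker(I^t-A_E)\cong\bigoplus_{i=1}^m\Z/c_i\Z.
\end{align*}
Thus exactly $\rho$ of the $c_i$ are zero, and those greater than $1$ are $d_1,\dots,d_n$. Substituting in \eqref{eq:smith} proves the theorem.
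\end{proof}

\begin{rem}
We have taken the $d_i$ from $KH_0(L(E))$, as in \cite[Theorem 6.10]{CM}. The statement in the introduction of \cite{CM} has $K_0$ in that place, which must be read as $KH_0$. For instance, $\ell=\mathbb F_2[x^2,x^3]$ satisfies the hypotheses, because its grading makes it homotopy equivalent to $\mathbb F_2$. Here $K_0(L_0)\cong\Z\oplus\operatorname{Pic}(\ell)\cong\Z\oplus\Z/2\Z$, yet $KH_0$ distinguishes $L_0$ from $L_0\oplus L_3$.
\end{rem}

\end{document}
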